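\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}

\begin{document}
\title{Matsushita's conjecture via the periods\\ of the symplectic form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\setcounter{section}{-1}

\section{Introduction}
Let $f:X\rightarrow B$ be a Lagrangian fibration, where $X$ is a projective
irreducible hyper-K\"ahler manifold of dimension $2n$ with symplectic form
$\sigma$, and $B$ is a normal projective variety. Write $B^0$ for the set of
smooth points of $B$ over which $f$ is smooth, and fix an ample class $h$ on
$X$. For $b\in B^0$, the fiber $X_b$ is an $n$-dimensional abelian variety
(without a chosen origin), on which $h$ induces a polarization of some type
$\alpha$. This defines a morphism
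$$m:B^0\rightarrow \mathcal{A}_{n,\alpha}$$
to the corresponding moduli space. Matsushita conjectured that the generic
rank of $m$ can only be $0$ or $n$. The purpose of this note is to give a
simple proof of this statement.

\begin{theo}\label{theomain}
For any Lagrangian fibration $f:X\rightarrow B$ of a projective
hyper-K\"ahler manifold of dimension $2n$, the morphism $m$ is constant or has
generic rank $n$.
\end{theo}

Van Geemen and Voisin \cite[Theorem 5]{vGV} obtained this conclusion when $B$
is smooth, $b_2(X)-\rho(X)\geq5$, and the transcendental part of
$H^2(X,\mathbb{Q})$ has the largest possible Mumford-Tate group. They deduced
the following result, which is their main theorem. Here $P={\rm NS}(X)$, and
$\mathcal{M}_P$ is the space of marked deformations of $X$ on which $P$ stays
of type $(1,1)$.

\begin{coro}[{\cite[Theorem 1]{vGV}}]\label{corovgv}
Suppose that $B$ is smooth and $b_2(X)-\rho(X)\geq5$. If $(X',f',B')$ is the
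deformation of $(X,f,B)$ at a very general point of $\mathcal{M}_P$, the moduli
map of $f'$ is constant or has generic rank $n$.
\end{coro}

Theorem \ref{theomain} was first proved by Bakker \cite{bakker}, who also
treats non-projective and singular $X$; we do not consider these cases. Both
\cite{vGV} and \cite{bakker} start from the observation that a positive
dimensional fiber $F$ of $m$ gives, after a base change, a nonzero K\"unneth
component of $\sigma$ in $H^1(X_b)\otimes H^1(F)$. In \cite{vGV}, the
classification of the representations attached to weight $1$ Hodge structures
then shows that $X_b$ shares a factor with the Kuga-Satake variety of $X$. In
\cite{bakker}, the groups $H^1(F)$ are assembled into a variation of mixed
Hodge structure and the K\"unneth components into a morphism of variations.
This morphism is analyzed by means of semisimplicity, the theorem of the fixed
part and Deligne's structure theorem for complex variations of Hodge structure.
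These tools are used there even when $X$ is smooth and projective.

We start from the same observation, but we only integrate the K\"unneth
component along one loop. Let
$$\Pi=\Big\{\int_c\sigma,\ c\in H_2(X,\mathbb{Z})\Big\}\subset\mathbb{C}$$
be the group of periods of $\sigma$.

\begin{prop}\label{propperiods}
If $b\in B^0$ lies on an algebraic curve contracted by $m$, then $X_b$ carries
a nonzero holomorphic $1$-form all of whose periods belong to $\Pi$.
\end{prop}

The point is that $\Pi$ is countable and does not depend on $b$. If $m$ has
generic rank $<n$, Baire's theorem therefore provides a single nonzero class
which is of type $(1,0)$ on all the fibers, and linear algebra does the rest.
The contracted curves are used one at a time and never have to be put in a
family. No Mumford-Tate groups or structure theory of variations of Hodge
structure are needed. Apart from generalities on abelian varieties, the only
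input is the known description of the monodromy invariant classes in
$H^2(X_b)$ (Lemma \ref{leinv}), which is needed in \cite{bakker} as well.

\begin{rema}{\rm The first half of the proof of Proposition \ref{propperiods},
up to formula (\ref{eqkunneth}), comes from \cite{vGV}, where a countability
argument is also made, for isogeny classes of abelian varieties. The idea of
looking for a constant part of $H^1(X_b)$ with complex coefficients, instead of
a constant abelian subvariety, is Bakker's. The second half of the proof of
Theorem \ref{theomain} is a special case of Voisin's argument for the
irreducibility of the real variation of Hodge structure on $H^1(X_b)$ (see
\cite{voisin}; it is recalled in \cite{bakker}). Our contribution is to
connect these two steps through the group $\Pi$.}
\end{rema}

\section{Periods and invariant classes}\label{secperiods}
We begin with the construction of the $1$-forms.

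\begin{proof}[Proof of Proposition \ref{propperiods}]
Let $D\subset B^0$ be an irreducible closed curve through $b$ on which $m$ is
constant, and let $A=X_b$. There is a finite surjective morphism
$C\rightarrow D$, with $C$ a smooth connected curve, such that
$X\times_BC\cong A\times C$. Let us recall why. Over the normalization of an
irreducible closed curve in $f^{-1}(D)$ dominating $D$, the family has a
section, so it is a polarized abelian scheme. Over a further finite \'etale
cover $C$ it acquires a level $N$ structure, with $N$ large. It is then pulled
back from a fine moduli space \cite[Theorems 6.14 and 7.9]{GIT}. As this space
is finite over $\mathcal{A}_{n,\alpha}$, the classifying map of $C$ is
constant.

We thus have a morphism
$$g:A\times C\rightarrow X$$
whose image $f^{-1}(D)$ has dimension $n+1$. Since $\sigma$ has no isotropic
subspace of dimension $n+1$, we have $g^*\sigma\neq0$. Let $\overline{C}$ be
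the smooth projective model of $C$. As $X$ is projective, $g$ extends to the
complement of a subset of codimension $\geq2$ in $A\times\overline{C}$. Hence
$g^*\sigma$ extends holomorphically to $A\times\overline{C}$ by Hartogs'
theorem. Its K\"unneth component in $H^0(A,\Omega_A^2)$ is zero, the fibers of
$f$ being Lagrangian. If $\eta_1,\ldots,\eta_n$ is a basis of
$H^0(A,\Omega_A)$, we can therefore write
\begin{equation}\label{eqkunneth}
g^*\sigma=\sum_{j=1}^n\eta_j\wedge\beta_j,
\end{equation}
where the $\beta_j$ are holomorphic $1$-forms on $\overline{C}$, not all zero.

A nonzero holomorphic $1$-form on a compact Riemann surface has a nonzero
period. So there is a loop $\gamma$ in $\overline{C}$ such that
$$\eta:=\sum_{j=1}^n\Big(\int_\gamma\beta_j\Big)\eta_j\neq0.$$
Moving $\gamma$ off the finite set $\overline{C}\setminus C$, we may assume
that it lies in $C$. For any loop $\delta$ in $A$, formula (\ref{eqkunneth})
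now gives
\[
\int_\delta\eta=\int_{\delta\times\gamma}g^*\sigma
=\int_{g_*(\delta\times\gamma)}\sigma\in\Pi.\qedhere
\]
\end{proof}

The irreducibility of $X$ will be used only through the following well-known
fact.

\begin{lemm}\label{leinv}
For $b\in B^0$, any class in $H^2(X_b,\mathbb{C})$ which is invariant under
$\pi_1(B^0,b)$ is a multiple of $h_{\mid X_b}$.
\end{lemm}

\begin{proof}
As $X$ is a smooth compactification of the smooth projective family
$f^{-1}(B^0)\rightarrow B^0$, the global invariant cycle theorem
\cite[Th\'eor\`eme 4.1.1]{deligne} says that the invariant classes form the
image of the restriction map
$H^2(X,\mathbb{C})\rightarrow H^2(X_b,\mathbb{C})$. This map has rank $1$ by
\cite[Lemma 2.2]{matsu} (see also \cite{oguiso}).
\end{proof}

\begin{rema}{\rm For completeness, here is the standard proof of the rank $1$
statement. Let $q$ be the Beauville-Bogomolov form and $\ell$ the pull-back of
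an ample class on $B$. Fujiki's relation $\int_Xx^{2n}=c\,q(x)^n$, where $c>0$
(see \cite{fujiki}), gives $q(\ell)=0$. Applying it to $x+t\ell$ and comparing
the coefficients of $t^n$, we get $\int_{X_b}x^n=c'q(x,\ell)^n$ for a constant
$c'$. So if $x$ is real and $q(x,\ell)=0$, then $\int_{X_b}(h+tx)^n$ does not
depend on $t$. The class $x_{\mid X_b}$, which is of type $(1,1)$ because
$\sigma_{\mid X_b}=0$, is thus primitive, and satisfies
$\int_{X_b}x^2h^{n-2}=0$ if $n\geq2$. By the Hodge index theorem it is zero.
Hence the restriction map vanishes on the hyperplane $\ell^\perp$.}
\end{rema}

\section{Proof of the theorem}\label{secproof}

\begin{proof}[Proof of Theorem \ref{theomain}]
Assume that $m$ has generic rank $<n$. By the theorem on the dimension of
fibers, every point of $B^0$ lies on a curve contracted by $m$, so that
Proposition \ref{propperiods} applies to every $b\in B^0$.

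Fix $0\in B^0$, let $\widetilde{B}$ be the universal cover of $(B^0,0)$, and
set
$$H=H^1(X_0,\mathbb{C})={\rm Hom}\,(H_1(X_0,\mathbb{Z}),\mathbb{C}).$$
For $t\in\widetilde{B}$, parallel transport identifies the integral homology
of the corresponding fiber $X_t$ with that of $X_0$. In this way
$H^{1,0}(X_t)$ becomes an $n$-dimensional subspace $F_t\subset H$, which
depends holomorphically on $t$. The monodromy group permutes the $F_t$, so it
preserves
$$W:=\bigcap_{t\in\widetilde{B}}F_t\subset H^{1,0}(X_0).$$

a) {\it The space $W$ is nonzero.} The subset
${\rm Hom}\,(H_1(X_0,\mathbb{Z}),\Pi)$ of $H$ is countable. For each nonzero
element $\lambda$ of this subset,
$$Z_\lambda=\{t\in\widetilde{B},\ \lambda\in F_t\}$$
is a closed analytic subset of $\widetilde{B}$. Proposition \ref{propperiods}
says that the $Z_\lambda$ cover $\widetilde{B}$. By Baire's theorem, some
$Z_\lambda$ has nonempty interior, and it is then the whole of the connected
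manifold $\widetilde{B}$. This means that $\lambda\in W$.

\smallskip
b) {\it The space $W$ has dimension $n$.} The Hermitian form
$$\langle u,v\rangle=i\int_{X_0}u\wedge\overline{v}\wedge h^{n-1}$$
on $H$ is monodromy invariant. It is positive definite on $H^{1,0}(X_0)$, hence
on $W$. Choose an orthonormal basis $w_1,\ldots,w_r$ of $W$ and let
$$\theta=i\sum_{j=1}^rw_j\wedge\overline{w}_j\in
{\textstyle\bigwedge^2}H=H^2(X_0,\mathbb{C}).$$
This class does not depend on the orthonormal basis. As the monodromy acts
unitarily on $W$ and commutes with complex conjugation, it fixes $\theta$.
Moreover $\theta\neq0$, because $r\geq1$ by a) and the $2r$ vectors
$w_j,\overline{w}_j$ are linearly independent. By Lemma \ref{leinv}, $\theta$
is a nonzero multiple of an ample class, so $\theta^n\neq0$. Since
$\theta^{r+1}=0$, we get $r=n$.

\smallskip
It follows that $F_t=W$ for all $t$. The polarized Hodge structure on
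$H^1(X_t,\mathbb{Z})$ is thus independent of $t$, and $m$ is constant.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corovgv}]
The integral class $h\in P$ is of type $(1,1)$ on $X'$ and has positive
Beauville-Bogomolov square. By Huybrechts' criterion \cite{huybrechts}, $X'$ is
projective. So is $B'$, as is the base of any Lagrangian fibration of a compact
hyper-K\"ahler manifold (see \cite{greblehn}). Hence Theorem \ref{theomain}
applies to $f'$.
\end{proof}

\section{An example}
We end with a reducible symplectic fourfold, for which step a) above holds and
step b) fails. Let $E,\,E'$ be elliptic curves with nonzero holomorphic forms
$dz,\,dz'$. Let $S_1\rightarrow E'/\pm1$ be the natural elliptic fibration of
the Kummer surface of $E\times E'$, with the symplectic form induced by
$dz\wedge dz'$. Let $S_2\rightarrow\mathbb{P}^1$ be a non-isotrivial projective
elliptic $K3$ surface. The product
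$$S_1\times S_2\rightarrow\mathbb{P}^1\times\mathbb{P}^1$$
is a Lagrangian fibration with $n=2$, whose moduli map has generic rank $1$.

The proof of Proposition \ref{propperiods} applies with
$C=E'\setminus E'[2]$. One finds $g^*\sigma=dz\wedge dz'$ and
$\eta=(\int_\gamma dz')\,dz$. The space $W$ is the line $H^{1,0}(E)$, and
$\theta$ is a nonzero multiple of the class of $dz\wedge d\overline{z}$. This
is a monodromy invariant class of square zero, which is what Lemma \ref{leinv}
excludes for an irreducible hyper-K\"ahler fourfold.

\begin{thebibliography}{99}
\bibitem{bakker} B. Bakker. A short proof of a conjecture of Matsushita,
Adv. Math. 482 (2025), 110554; arXiv:2209.00604.

\bibitem{deligne} P. Deligne. Th\'eorie de Hodge II, Publ. Math. IH\'ES 40
(1971), 5--57.

\bibitem{fujiki} A. Fujiki. On the de Rham cohomology group of a compact
K\"ahler symplectic manifold, in {\it Algebraic geometry, Sendai, 1985}, Adv.
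Stud. Pure Math. 10 (1987), 105--165.

\bibitem{vGV} B. van Geemen, C. Voisin. On a conjecture of Matsushita, Int.
Math. Res. Not. (2016), no. 10, 3111--3123. Statements and numbering are those
of arXiv:1503.07323v1.

\bibitem{greblehn} D. Greb, C. Lehn. Base manifolds for Lagrangian fibrations
on hyperk\"ahler manifolds, Int. Math. Res. Not. (2014), no. 19, 5483--5487.

\bibitem{huybrechts} D. Huybrechts. Compact hyperk\"ahler manifolds: basic
results, Invent. Math. 135 (1999), 63--113; Erratum, Invent. Math. 152 (2003),
209--212.

\bibitem{matsu} D. Matsushita. On deformations of Lagrangian fibrations, in
{\it K3 surfaces and their moduli}, Progr. Math. 315, Birkh\"auser (2016),
237--243.

\bibitem{GIT} D. Mumford, J. Fogarty, F. Kirwan. {\it Geometric invariant
theory}, third edition, Springer (1994).

\bibitem{oguiso} K. Oguiso. Picard number of the generic fiber of an abelian
fibered hyperk\"ahler manifold, Math. Ann. 344 (2009), 929--937.

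\bibitem{voisin} C. Voisin. Torsion points of sections of Lagrangian torus
fibrations and the Chow ring of hyper-K\"ahler manifolds, in {\it Geometry of
moduli}, Abel Symp. 14, Springer (2018), 295--326; arXiv:1603.04320.
\end{thebibliography}
\end{document}
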